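\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A multiplicative Sidon basis from multiples of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set of positive integers is an asymptotic basis of order 2 if its pairwise
sums cover all large integers, and it is a multiplicative Sidon set if its
pairwise products are distinct. Kiss and S\'andor recently showed that one set
can have both properties. We give a short elementary proof of their theorem:
it is enough to take one random multiple of each prime. The resulting set is
even multiplicatively independent.
\end{abstract}

\section{Introduction}

Let $A$ be a set of positive integers. It is an asymptotic basis of order 2 if
$A+A=\{a+b: a,b\in A\}$ contains all but finitely many positive integers. It is
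a multiplicative Sidon set if $ab=cd$ with $a,b,c,d\in A$ implies
$\{a,b\}=\{c,d\}$. It is multiplicatively independent if, more generally,
different finite multisets of elements of $A$ have different products.

The study of multiplicative Sidon sets goes back to Erd\H{o}s \cite{E}. Kiss and
S\'andor \cite{KS} proved that such a set can be an asymptotic basis of order 2.
They select each integer $n$ with probability $n^{-3/7}$ and delete the largest
element of every nontrivial solution of $ab=cd$. Most of their work goes into
showing that the basis property survives the deletion, for which they use the
Kim--Vu concentration inequality, estimates for divisors and quadratic
congruences, and more than thirty cases. We prove their theorem in the following
more precise form, by a construction in which nothing has to be deleted.

\begin{theorem}\label{main}
One can choose an integer $a_p\in\{p,2p,\dots,p^2\}$ for each prime $p$ so that
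$A=\{a_p: p \text{ prime}\}$ is both a multiplicative Sidon set and an asymptotic
basis of order 2. Moreover, $A$ is multiplicatively independent.
\end{theorem}

The idea of forcing the Sidon property by giving each element its own large
prime factor is not new. Van Doorn, Monticone and Tang \cite[Lemma 3.1]{DMT} use
it to construct finite multiplicative Sidon sets with small gaps. They match
intervals to primes by Hall's theorem, giving the multiple $mp$ the weight $1/m$,
and the same weights appear below as probabilities. For the same problem, van
Doorn and Tang \cite{DT} pick one random element from each of several disjoint
sets and apply the local lemma. Our observation is that random multiples of the
primes form an additive basis, because more than half of the integers up to $n$
have a prime factor exceeding $n^{3/5}$.

Throughout, $p$ and $q$ denote primes, $\pi(x)$ is the number of primes up to
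$x$, and $P^+(k)$ is the largest prime factor of $k$, with $P^+(1)=1$. From prime
number theory we need only the elementary estimates of Chebyshev and Mertens
\cite[Theorems 7 and 427]{HW}, in the form
\begin{equation}\label{primes}
\pi(x)=o(x), \qquad \sum_{p\le x}\frac1p=\log\log x+B+o(1) \qquad (x\to\infty),
\end{equation}
where $B$ is a constant.

\section{Probabilistic tools}

In the classical model of Erd\H{o}s and R\'enyi (see \cite[Chapter III]{HR}) all
integers are selected independently. The next lemma says that selecting exactly
one integer from each of several classes is at least as good for our purpose. It
is a special case of the inequalities for negatively associated random variables
\cite{JP}; we give a direct proof.

\begin{lemma}\label{prob}
Let $C_1,\dots,C_r$ be disjoint finite sets. Form a random set $R$ by choosing
one element from each $C_i$ independently, and put $\alpha_k=\mathbb{P}(k\in R)$.
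Let $M$ be a family of disjoint pairs $\{k,l\}\subseteq C_1\cup\dots\cup C_r$,
none of which lies within a single $C_i$. Then
\[
\mathbb{P}(R \text{ contains no pair from } M)\le
\prod_{\{k,l\}\in M}(1-\alpha_k\alpha_l).
\]
\end{lemma}

\begin{proof}
Call a set \emph{free} if it contains no pair from $M$. For $i=1,\dots,r$ in
turn, replace $R\cap C_i$ by a new random subset of $C_i$, which contains each
$k\in C_i$ with probability $\alpha_k$, independently of everything else. After
the last step all elements are selected independently. Since the pairs are
disjoint, the final set is free with probability
$\prod_{\{k,l\}\in M}(1-\alpha_k\alpha_l)$. So it suffices to show that no step
decreases the probability of being free.

At step $i$, condition on the part $U$ of the current set that lies outside
$C_i$. If $U$ is not free, then the probability is $0$ both before and after the
step. Otherwise, let $T$ be the set of those $k\in C_i$ that are paired with an
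element of $U$. As no pair lies within $C_i$, the whole set is free exactly when
it avoids $T$. The probabilities of this before and after the step are the left
and right sides of
\[
1-\sum_{k\in T}\alpha_k\le\prod_{k\in T}(1-\alpha_k),
\]
and this inequality holds by the union bound.
\end{proof}

We also use the Borel--Cantelli lemma: if $\sum_n\mathbb{P}(E_n)<\infty$, then
almost surely only finitely many of the events $E_n$ occur.

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

For each prime $p$ let $C_p=\{p,2p,\dots,p^2\}$. Every element of $C_p$ has
largest prime factor $p$, so these sets are disjoint. Choose the elements
$a_p\in C_p$ independently, with
\[
\mathbb{P}(a_p=mp)=\frac{1}{mH_p}\quad(1\le m\le p),
\qquad\text{where}\quad H_p=\sum_{m=1}^{p}\frac1m\le 1+\log p,
\]
and let $A=\{a_p: p\text{ prime}\}$. We need two lemmas, neither of which
involves probability.

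\begin{lemma}\label{sidon}
For every choice of the elements $a_p\in C_p$, the set $A$ is multiplicatively
independent. In particular, it is a multiplicative Sidon set.
\end{lemma}

\begin{lemma}\label{pairs}
If $n$ is large enough, then there are at least $n/100$ pairs $\{k,n-k\}$ of
positive integers such that $P^+(k)$ and $P^+(n-k)$ are distinct and both exceed
$n^{3/5}$.
\end{lemma}

These imply the theorem as follows. Let $n$ be large and let $M$ be the family of
pairs in Lemma \ref{pairs}. They all have sum $n$, so they are disjoint. If $k$
is either member of such a pair and $p=P^+(k)$, then $k=mp$ with $m<n^{2/5}<p$.
Hence $k\in C_p$ and
\[
\mathbb{P}(k\in A)=\frac{1}{mH_p}\ge\frac{1}{2n^{2/5}\log n}.
\]
The two members of a pair lie in different sets $C_p$. Thus Lemma \ref{prob},
applied to the sets $C_p$ with $p\le n$, gives
\[
\mathbb{P}(n\notin A+A)\le\left(1-\frac{1}{4n^{4/5}(\log n)^2}\right)^{n/100}
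\le\exp\left(-\frac{n^{1/5}}{400(\log n)^2}\right)\le\frac{1}{n^2}
\]
for all large $n$. By the Borel--Cantelli lemma, $A$ is almost surely an
asymptotic basis of order 2. Together with Lemma \ref{sidon}, this proves
Theorem \ref{main}. \qed

\subsection{Proof of Lemma \ref{sidon}}

Suppose that $a_{p_1}\cdots a_{p_r}=a_{q_1}\cdots a_{q_s}$, where
$p_1\ge\dots\ge p_r$ and $q_1\ge\dots\ge q_s$. The largest prime factors of the
two sides are $p_1$ and $q_1$, so $p_1=q_1$. Cancel $a_{p_1}$ and repeat. Since
every $a_p$ exceeds $1$, we obtain $r=s$ and $p_i=q_i$ for all $i$. \qed

\subsection{Proof of Lemma \ref{pairs}}

Let $Q$ be the set of primes in $(n^{3/5},n]$ that do not divide $n$, and let $L$
be the set of integers in $[1,n]$ that are divisible by a prime from $Q$. A
positive integer not exceeding $n$ has at most one prime factor greater than
$n^{3/5}$. So each element of $L$ is divisible by exactly one prime from $Q$, and
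at most one prime in $(n^{3/5},n]$ is missing from $Q$. By \eqref{primes},
\[
|L|=\sum_{p\in Q}\left\lfloor\frac np\right\rfloor
\ge n\sum_{n^{3/5}<p\le n}\frac1p-n^{2/5}-\pi(n)
=\left(\log\frac53+o(1)\right)n.
\]
As $\log(5/3)=0.5108\ldots$, we have $|L|\ge 0.51n$ for large $n$. Since
$n\notin L$, both $L$ and $n-L$ are subsets of $\{1,\dots,n-1\}$, and therefore
\[
|L\cap(n-L)|\ge 2|L|-n\ge\frac{n}{50}.
\]
For $k$ in this intersection, $P^+(k)$ and $P^+(n-k)$ belong to $Q$. They are
distinct, because a common divisor of $k$ and $n-k$ divides $n$. Each pair
$\{k,n-k\}$ arises from two values of $k$, so there are at least $n/100$ such
pairs. \qed

\end{document}
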